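\documentclass[11pt, twoside]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathpazo,mathrsfs}
\usepackage[paper=letterpaper, margin=2.5cm]{geometry}
\usepackage[british]{babel}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\MM}{\mathscr{M}}
\DeclareMathOperator{\av}{av}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\numberwithin{equation}{section}

\begin{document}

\title{Rosenlicht quotients of Stein spaces without embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Greb and Miebach on quotients of
Rosenlicht-type for algebraic subgroups of complex-reductive groups acting on
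Stein spaces. Their equivariant embedding is replaced by an equivariant map
that merely preserves isotropy groups in general position, and such a map is
found by minimising a pair of integers. The orbit space is then finitely covered
by a Stein manifold. Averaging over the sheets shows both that it is Stein and
that invariant meromorphic functions separate its points. No analytic Hilbert
quotients, slice theorems or embedding theorems are used.
\end{abstract}

\maketitle

\section{Introduction}

By a classical theorem of Rosenlicht \cite{Ros56,Ros63}, an action of a linear
algebraic group on a variety has a geometric quotient once a nowhere dense
invariant subvariety has been removed. In particular, general orbits can be told
apart by rational invariants. For holomorphic actions, statements of this kind
need additional hypotheses. Meromorphic actions on compact K\"ahler spaces were
treated by Lieberman \cite{Lie} and Fujiki \cite{Fuj}, and Barlet \cite{Bar} gave
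criteria for the existence of strongly quasi-proper meromorphic quotients.

For Stein spaces, where the holomorphic invariants had been studied by Snow
\cite{Snow} and Heinzner \cite{Hei91}, the analogue of Rosenlicht's Theorem is due
to Greb and Miebach. The aim of this paper is to give a simpler proof of their
result, which reads as follows.

\begin{mainthm}[\cite{GM}]
Let $G$ be a complex-reductive Lie group, $H$ an algebraic subgroup of $G$, and
$X$ a Stein $G$-space. There are a dense Zariski-open $H$-invariant set
$\Omega\subset X$, a Stein space $Q$, and a holomorphic map $p\colon\Omega\to Q$
with the following properties:
\begin{enumerate}
\item $p$ is a geometric quotient of $\Omega$ by $H$;
\item $p$ is universal with respect to $H$-invariant analytic subsets of
$\Omega$;
\item $p$ is a submersion and a topological fibre bundle;
\item $p$ is weakly meromorphic in the sense of Stoll as a map from $X$ to $Q$;
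\item each $f\in\MM_X(X)^H$ satisfies $f|_\Omega=\bar f\circ p$ for exactly one
$\bar f\in\MM_Q(Q)$;
\item any two distinct $H$-orbits in $\Omega$ are separated by an element of
$\MM_X(X)^H$ that is holomorphic on $\Omega$.
\end{enumerate}
\end{mainthm}

The proof in \cite{GM}, which is the only one known to us, rests on an
equivariant map $\phi\colon X\to V$ to a $G$-module that is a closed embedding over
a Zariski-open set. The construction of this map involves the analytic Hilbert
quotient, the holomorphic slice theorem \cite{Snow}, the slice-type
stratification, Narasimhan's embedding theorem \cite{Nar}, Heinzner's extension
and embedding results \cite{Hei88}, two inductions on dimension, and a properness
argument. The space $Q$ is then found inside a Rosenlicht quotient of the Zariski
closure of $\phi(X)$.

Our observation is that $\phi$ need not be injective, immersive or proper. It
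suffices that $H_x=H_{\phi(x)}$ on a suitable Zariski-open set. This holds as soon
as the general isotropy group in the image of $\phi$ is as small as possible, see
Proposition~\ref{prop:isotropy}. In the Zariski closure of the image we then take
an affine variety $S$ that meets the general orbits in $d$ points each. Its
preimage $\Sigma$ is Stein, and it meets each orbit in $\Omega$ in $d$ points
because $\phi$ is injective on orbits. Thus $\Sigma$ is a finite covering of
$\Omega/H$, and all the functions we need on $\Omega/H$ are obtained by averaging
over its sheets.

None of the tools listed above enters this argument. Beyond elementary complex
analysis, its analytic input consists of Cartan's Theorem~B and the Peter--Weyl
theorem. On the algebraic side it uses textbook facts and the same two theorems
as \cite{GM}, those of Rosenlicht and of Verdier. It gives the Main Theorem in
full, also for singular spaces with infinitely many components. We do not reprove
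two by-products of the original argument, namely the embedding itself and the
fact that finitely many functions suffice in (6) when $X$ is $H$-irreducible.

Several ideas come from earlier work. From \cite{GM} we keep the plan of applying
the theorems of Rosenlicht and Verdier to the Zariski closure of an equivariant
image, of deducing (2) from submersivity, and of deducing (4) from a supply of
meromorphic functions. That isotropy-preserving, or fixed-point reflecting, maps
behave well under quotients is familiar for \'etale maps in algebraic geometry,
see \cite{Luna,Kol,Rydh}. The variety $S$ is a quasi-section in the sense of
Popov and Vinberg \cite[\S2.5]{PV}, and Hubert and Kogan \cite[\S3]{HK} construct
rational invariants from the intersection of such a variety with a general orbit.
What we add is Proposition~\ref{prop:isotropy}, and the use of $\phi^{-1}(S)$ as a
substitute for an embedding.

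Section~\ref{sect:prelim} collects definitions and standard results, and
Section~\ref{sect:examples} illustrates the method. The map $\phi$ is constructed
in Section~\ref{sect:isotropy} and the quotient in Section~\ref{sect:quotient}.
In Section~\ref{sect:mero} we produce the meromorphic invariants and finish the
proof.

\section{Preliminaries: Notation and Tools}\label{sect:prelim}

As in \cite{GM}, complex spaces are reduced and second countable, and analytic
subsets are closed. Varieties are defined over $\C$ and may be reducible. In a
variety, \emph{Zariski-open} refers to the algebraic Zariski topology; in a complex
space it means that the complement is analytic. A \emph{topological fibre bundle}
is a map that is locally trivial in the classical topology, so its fibre may
depend on the connected component of the base.

\subsection{Actions and geometric quotients}

Throughout, $G$, $H$ and $X$ are as in the Main Theorem. Thus $X$ is a Stein space
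with a holomorphic action $G\times X\to X$, and $G$ is the complexification of a
maximal compact subgroup $K$. Such a group is linear algebraic in a unique way,
and its finite-dimensional holomorphic representations, called
\emph{$G$-modules}, are algebraic.

A space or variety is \emph{$H$-irreducible} if $H$ permutes its irreducible
components transitively. In that case every non-empty invariant Zariski-open
subset is dense. An \emph{$H$-irreducible component} of $X$ is the union of the
$H$-translates of an irreducible component. This union is finite, since the
identity component of $H$ preserves each irreducible component.

\begin{defi}
A surjective holomorphic map $p\colon\Omega\to Q$ from a holomorphic $H$-space is
a \emph{geometric quotient} if its fibres are the orbits, $Q$ carries the quotient
topology, and $\OO_Q=(p_*\OO_\Omega)^H$. It is \emph{universal with respect to
invariant analytic subsets} if for each such subset $A$ the image $p(A)$ is
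analytic and $p\colon A\to p(A)$ is a geometric quotient.
\end{defi}

\subsection{Meromorphic functions and weakly meromorphic maps}

The pole variety of a meromorphic function $f$ is denoted by $P_f$. We use two
elementary facts, cf.~\cite{CAS}.
\begin{enumerate}
\item[(M1)] To give a meromorphic function on a complex space is the same as to
give one on each irreducible component.
\item[(M2)] If $s$ is a holomorphic map from a manifold $N$ to the space on which
$f$ is given, and if $s^{-1}(P_f)$ is nowhere dense, then $f\circ s$ is meromorphic
on $N$.
\end{enumerate}
For (M2) note that $P_f$ is the zero set of the coherent ideal of denominators of
$f$, so that locally some denominator has non-zero pull-back to $N$.

\begin{defi}[Stoll; see {\cite[Sect.~2.4]{GM}}]\label{defi:weak}
Let $A\subset X$ be analytic and nowhere dense. A holomorphic map
$p\colon X\setminus A\to Q$ is \emph{weakly meromorphic} if the following holds for
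each $x_0\in A$ and each one-dimensional submanifold $C$ of $X$ with
$C\cap A=\overline C\cap A=\{x_0\}$: at most one point of $Q$ occurs as an
accumulation point of a sequence $(p(x_n))$ with $x_n\in C\setminus A$ and
$x_n\to x_0$.
\end{defi}

\subsection{Algebraic tools}

We quote two results on algebraic varieties.

\begin{thm}[{\cite[Thm.~2]{Ros56}, \cite{Ros63}}]\label{thm:Ros}
Every $H$-irreducible algebraic $H$-variety has a dense invariant Zariski-open
subset $U$ with a surjective morphism $q\colon U\to B$ onto an irreducible variety
whose fibres are the $H$-orbits.
\end{thm}

\begin{thm}[{\cite[Cor.~5.1]{Ver}}]\label{thm:Ver}
A morphism from a variety to an irreducible variety $B$ is a topological fibre
bundle over some non-empty Zariski-open subset of $B$.
\end{thm}

We also use generic smoothness \cite[Cor.~III.10.7]{Har} and Chevalley's theorem
that images of constructible sets under morphisms are constructible
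\cite[Ex.~II.3.19]{Har}. By the latter, any set defined from constructible sets by
Boolean operations and quantifiers over varieties is constructible. The next lemma
is well known.

\begin{lemma}\label{lem:constructible}
Let $Y$ be an affine variety, $T\subset Y$ a Zariski-dense subset, and
$F\colon T\to\C$ a function with constructible graph. Then there are
$a,b\in\C[Y]$ such that $\{b\neq0\}$ is dense in $Y$ and contained in $T$, and
$F=a/b$ on this set.
\end{lemma}

\begin{proof}
The graph is a finite union of irreducible locally closed sets, and each
irreducible component of $Y$ is dominated by one of them. The projection to that
component is injective, hence birational, the characteristic being zero. So $F$ is
defined and regular on a dense Zariski-open subset of $Y$, which we may take to be
principal.
\end{proof}

\subsection{Covariants}

A \emph{covariant} is a $G$-equivariant holomorphic map from $X$ to a $G$-module.
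The following standard lemma, cf.~\cite{Snow,Hei88}, provides all the covariants we
need.

\begin{lemma}\label{lem:interpolation}
Given distinct points $x_1,\dots,x_m\in X$ and $c_1,\dots,c_m\in\C$, there are a
covariant $\psi\colon X\to W$ and a linear form $\lambda$ on $W$ such that
$\lambda(\psi(x_i))=c_i$ for all $i$. If the $x_i$ are smooth points of $X$, then
$\psi$ can be chosen to vanish on $X_{\mathrm{sing}}$.
\end{lemma}

\begin{proof}
Let $I=\OO_X(X)$, or for the second claim let $I$ be the ideal of functions
vanishing on $X_{\mathrm{sing}}$. This is a $G$-stable Fr\'echet space. By
Theorem~B, evaluation at the $x_i$ maps $I$ onto $\C^m$. By the Peter--Weyl theorem
\cite[Ch.~III, \S5]{BtD}, the functions whose $K$-translates span a
finite-dimensional space form a dense linear subspace of $I$. This subspace is
therefore also mapped onto $\C^m$. So there are a finite-dimensional $K$-stable
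space $E\subset I$ and $f\in E$ with $f(x_i)=c_i$.

For $u\in E$ the holomorphic map $G\to I/E$, $g\mapsto g\cdot u$, vanishes on $K$
and hence on $G=K^{\C}$. Thus $E$ is a $G$-module. Put $W=E^*$, let $\psi(x)$ be
evaluation at $x$, and let $\lambda$ be evaluation at $f$.
\end{proof}

\section{Examples}\label{sect:examples}

The following examples are not used later. The first shows how little of $X$ the
map $\phi$ has to see, and the second why it must preserve isotropy groups.

\begin{ex}
Let $H=G=\C^*$ act on $\C^2$ by $t\cdot(z,w)=(tz,tw)$, and let $\phi(z,w)=w$. On
$\Omega=\{w\neq0\}$ this covariant preserves isotropy groups, although it maps all
orbits onto the single orbit $\C^*$. The preimage of $S=\{1\}$ is the line
$\Sigma=\{w=1\}$, which is a copy of $\Omega/H$. The function $z|_\Sigma$
corresponds to the meromorphic invariant $z/w$.
\end{ex}

\begin{ex}
Keep $\phi$, $\Omega$ and $S$, but let $t\cdot(z,w)=(tz,t^2w)$. Now $\phi$ does not
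preserve the isotropy groups at points of $\Omega$ with $z\neq0$. Their orbits meet
$\Sigma$ twice, whereas the orbit of $(0,1)$ meets it once. So
$\Sigma\to\Omega/H$ is ramified.
\end{ex}

\section{A covariant that preserves isotropy groups}\label{sect:isotropy}

From here until Section~\ref{subsect:completing} we fix an $H$-irreducible
component $Z$ of $X$. It need not be $G$-stable. Covariants will be restricted to
$Z$, and in particular their preimages are taken in $Z$. For a covariant
$\phi\colon X\to V$ let $Y_\phi$ be the Zariski closure of $\phi(Z)$ in $V$. This is
an affine $H$-variety.

\begin{lemma}\label{lem:dense}
The variety $Y_\phi$ is $H$-irreducible. If $U\subset Y_\phi$ is Zariski-open and
dense, then so is $\phi^{-1}(U)\subset Z$.
\end{lemma}

\begin{proof}
Let $Z_1,\dots,Z_k$ be the irreducible components of $Z$. The Zariski closure $Y_j$
of $\phi(Z_j)$ is irreducible, because $\OO(Z_j)$ is an integral domain. The $Y_j$
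cover $Y_\phi$ and are permuted transitively by $H$, so they are its irreducible
components. The set $U$ meets each $Y_j$, hence each $\phi(Z_j)$. Thus the
complement of $\phi^{-1}(U)$ is analytic and contains no $Z_j$.
\end{proof}

The next result takes the place of the Weak Equivariant Embedding Theorem of
\cite{GM}.

\begin{prop}\label{prop:isotropy}
There are a covariant $\phi$ and a dense $H$-invariant Zariski-open set
$U\subset Y_\phi$ such that every $x\in\phi^{-1}(U)$ is a smooth point of $X$ and
satisfies $H_x=H_{\phi(x)}$.
\end{prop}

\begin{proof}
Define the \emph{size} of an algebraic group $L$ to be
$(\dim L,\#\pi_0(L))\in\N^2$, and order sizes lexicographically. This is a
well-ordering. Homeomorphic groups have the same size, and a proper algebraic
subgroup has strictly smaller size than the ambient group.

For any covariant $\phi$ consider the family of isotropy groups
\begin{equation}\label{eq:family}
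\{(h,y)\in H\times Y_\phi\mid h\cdot y=y\}\longrightarrow Y_\phi .
\end{equation}
By Theorem~\ref{thm:Ver} it is a topological fibre bundle over some non-empty
irreducible, hence connected, Zariski-open subset of $Y_\phi$. Let $U_\phi$ be the
union of the $H$-translates of this subset. By conjugation, \eqref{eq:family} is a
topological fibre bundle over $U_\phi$, and all groups $H_y$ with $y\in U_\phi$ have
the same size $t(\phi)$. We choose $\phi$ such that $t(\phi)$ is minimal.

Let $\psi$ be any covariant. By Lemma~\ref{lem:dense} the set
\[
Z_\psi:=\phi^{-1}(U_\phi)\cap(\phi,\psi)^{-1}(U_{(\phi,\psi)})
\]
is dense in $Z$. For $z\in Z_\psi$ the subgroup $H_{\phi(z)}\cap H_{\psi(z)}$ of
$H_{\phi(z)}$ has size $t((\phi,\psi))\geq t(\phi)$, so it is not a proper subgroup.
In other words,
\begin{equation}\label{eq:inclusion}
H_{\phi(z)}\subset H_{\psi(z)}\qquad\text{for all }z\in Z_\psi .
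\end{equation}

The set $Z_\psi$ depends on $\psi$, but continuity removes this dependence. Let
$x\in\phi^{-1}(U_\phi)$ and $h\in H_{\phi(x)}$, and pick $z_n\in Z_\psi$ with
$z_n\to x$. As \eqref{eq:family} is trivial near $\phi(x)$, there are
$h_n\in H_{\phi(z_n)}$ with $h_n\to h$. By \eqref{eq:inclusion} we have
$h_n\cdot\psi(z_n)=\psi(z_n)$, and in the limit $\psi(h\cdot x)=\psi(x)$. This holds
for every $\psi$, so $h\cdot x=x$ by Lemma~\ref{lem:interpolation}. The inclusion
$H_x\subset H_{\phi(x)}$ being trivial, we get $H_x=H_{\phi(x)}$ for all
$x\in\phi^{-1}(U_\phi)$.

Finally, Lemma~\ref{lem:interpolation} gives a covariant $\psi$ that vanishes on
$X_{\mathrm{sing}}$ but not identically on $Z$. The covariant $(\phi,\psi)$ and the
non-empty set $U=\{(y,w)\in Y_{(\phi,\psi)}\mid y\in U_\phi,\ w\neq0\}$ have all the
required properties.
\end{proof}

\section{Constructing the quotient}\label{sect:quotient}

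In this section we pull back a quasi-section under $\phi$. Its preimage provides
the charts of the orbit space and shows that this space is Stein.

\subsection{Choice of a quasi-section}

Fix $\phi\colon X\to V$ and $U$ as in Proposition~\ref{prop:isotropy}. We are free to
replace $U$ by any non-empty invariant Zariski-open subset.

\begin{lemma}[cf.~{\cite[Prop.~2.7]{PV}}]\label{lem:quasisection}
After shrinking, $U$ is smooth and there are a surjective morphism $q\colon U\to B$
onto a smooth irreducible affine variety and a closed subvariety $S\subset U$ such
that
\begin{enumerate}
\item[a)] $q$ is a submersion and a topological fibre bundle whose fibres are the
$H$-orbits;
\item[b)] $q|_S\colon S\to B$ is finite and \'etale of some degree $d\geq1$. In
particular, $S$ is smooth and affine.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:Ros} to the smooth locus of $U$ to obtain $q\colon U\to B$.
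Let $S$ be the closure in $U$ of a closed point of the generic fibre of $q$, so that
$S\to B$ is dominant and generically finite. By generic smoothness and
Theorem~\ref{thm:Ver}, all claims hold once $B$ is replaced by a small enough affine
open subset, and $U$ and $S$ by its preimages.
\end{proof}

We now set
\[
\Omega:=\phi^{-1}(U),\qquad \Sigma:=\phi^{-1}(S),\qquad Q:=\Omega/H .
\]
We give $Q$ the quotient topology and write $p\colon\Omega\to Q$ for the quotient
map, which is open. By Lemma~\ref{lem:dense} and Proposition~\ref{prop:isotropy},
$\Omega$ is a manifold, it is Zariski-open and dense in $Z$, and \emph{$\phi$ maps
each orbit in $\Omega$ bijectively onto a fibre of $q$}.

\subsection{The complex structure of the orbit space}

\begin{prop}\label{prop:quotient}
The set $\Sigma$ is a closed submanifold of $\Omega$. The space $Q$ is a complex
manifold in such a way that $p$ is a holomorphic submersion and a topological fibre
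bundle, and $p|_\Sigma\colon\Sigma\to Q$ is an unramified holomorphic covering with
$d$ sheets.
\end{prop}

\begin{proof}
For $x\in\Sigma$ the image of $d\phi_x$ contains the tangent space to the orbit
$H\cdot\phi(x)$. This space is $\ker dq_{\phi(x)}$, a complement of $T_{\phi(x)}S$.
Hence $\phi\colon\Omega\to U$ is transversal to $S$, and $\Sigma$ is a closed
submanifold.

Let $D\subset B$ be a coordinate ball and $\sigma\colon D\to S$ one of the $d$
holomorphic sections of $q|_S$ over $D$. Put
\[
U_D:=q^{-1}(D),\qquad\Omega_D:=\phi^{-1}(U_D),\qquad
\Sigma_\sigma:=\phi^{-1}(\sigma(D)).
\]
The set $\Sigma_\sigma$ is open in $\Sigma$, and the orbit of any $x\in\Omega_D$ meets
it in exactly one point $r_\sigma(x)$. We claim that
\begin{equation}\label{eq:cartesian}
(r_\sigma,\phi)\colon\Omega_D\longrightarrow\Sigma_\sigma\times_DU_D
=\{(z,y)\in\Sigma_\sigma\times U_D\mid q(\phi(z))=q(y)\}
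\end{equation}
is biholomorphic. It is bijective, because $\phi$ maps orbits bijectively onto
fibres of $q$. The map $H\times D\to U_D$, $(h,b)\mapsto h\cdot\sigma(b)$, is a
surjective submersion. So near any point of $U_D$ there is a holomorphic map
$\gamma$ with values in $H$ such that $y=\gamma(y)\cdot\sigma(q(y))$. Locally we then
have $r_\sigma(x)=\gamma(\phi(x))^{-1}\cdot x$, and the inverse of
\eqref{eq:cartesian} is $(z,y)\mapsto\gamma(y)\cdot z$. This proves the claim.

Thus $r_\sigma\colon\Omega_D\to\Sigma_\sigma$ is a pull-back of $q$, and so it is a
submersion and a topological fibre bundle. Its fibres are the orbits, so it induces
a homeomorphism $p(\Omega_D)\to\Sigma_\sigma$ inverse to $p|_{\Sigma_\sigma}$. We take
these homeomorphisms as charts. The transition maps are restrictions of the maps
$r_\sigma$, hence holomorphic.

The space $Q$ is second countable because $p$ is open. It is Hausdorff because two
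points either have different images under the continuous map $Q\to B$ induced by
$q\circ\phi$, or lie in a common chart. In the charts, $p$ is given by $r_\sigma$.
Lastly, $\Sigma\cap\Omega_D$ is the disjoint union of the $d$ sets $\Sigma_\sigma$,
and $p$ maps each of them biholomorphically onto $p(\Omega_D)$.
\end{proof}

\subsection{Averaging over the sheets}

For $f\in\OO(\Sigma)$ we define $\av(f)\in\OO(Q)$ by
\[
\av(f)(p(x)):=\frac1d\sum_{z\in\Sigma\cap H\cdot x}f(z).
\]

\begin{lemma}\label{lem:Stein}
The manifold $Q$ is Stein.
\end{lemma}

\begin{proof}
The manifold $\Sigma$ is biholomorphic to the analytic subset
$\{(x,s)\mid\phi(x)=s\}$ of the Stein space $Z\times S$, so it is Stein. Let
$\Delta\subset Q$ be closed and discrete, and let $c\colon\Delta\to\C$ be arbitrary.
By Theorem~B some $f\in\OO(\Sigma)$ agrees with $c\circ p$ on the closed discrete set
$\Sigma\cap p^{-1}(\Delta)$. Then $\av(f)|_\Delta=c$. It follows that $Q$ is
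holomorphically separable and holomorphically convex.
\end{proof}

\section{Constructing meromorphic invariants}\label{sect:mero}

It remains to control functions on $Q$ near $Z\setminus\Omega$. We do this for
averages of covariants, and then put the components of $X$ together.

\subsection{Averages of covariants}

\begin{prop}\label{prop:separation}
Any two distinct points of $Q$ are separated by a function $u\in\OO(Q)$ such that
$u\circ p$ extends meromorphically to $Z$.
\end{prop}

\begin{proof}
The two orbits meet $\Sigma$ in disjoint finite sets. By
Lemma~\ref{lem:interpolation} there are a covariant $\psi\colon X\to W$ and a linear
form $\lambda$ such that $\lambda\circ\psi$ is $0$ on the first set and $1$ on the
second. Then $u:=\av(\lambda\circ\psi|_\Sigma)$ separates the two points.

We show that $u\circ p$ is a rational function of the covariant $\Phi:=(\phi,\psi)$.
Let
\[
T:=\{(y,w)\in Y_\Phi\mid y\in U,\ H_y\subset H_w\}.
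\]
For $x\in\Omega$ we have $H_{\phi(x)}=H_x\subset H_{\psi(x)}$. So $T$ contains
$\Phi(\Omega)$ and is Zariski-dense in $Y_\Phi$. Given $(y,w)\in T$, choose
$h_1,\dots,h_d\in H$ such that $h_1\cdot y,\dots,h_d\cdot y$ are distinct points of
$S$, and put
\[
F(y,w):=\frac1d\sum_{i=1}^d\lambda(h_i\cdot w).
\]
Up to order, the $h_i$ are unique modulo $H_y\subset H_w$, so $F$ is well defined.
Its graph is described by algebraic conditions and quantifiers over $H$, so it is
constructible. Write $F=a/b$ as in Lemma~\ref{lem:constructible}.

If $(y,w)=\Phi(x)$ with $x\in\Omega$, then the $h_i\cdot x$ are the $d$ points of
$\Sigma\cap H\cdot x$. Hence $u\circ p=F\circ\Phi$ on $\Omega$. By
Lemma~\ref{lem:dense} the zero set of $b\circ\Phi$ is nowhere dense in $Z$. Therefore
$(a\circ\Phi)/(b\circ\Phi)$ is a meromorphic function on $Z$ extending $u\circ p$.
\end{proof}

\subsection{Proof of the Main Theorem}\label{subsect:completing}

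For each of the at most countably many $H$-irreducible components $Z$ of $X$ we
have constructed a map $p_Z\colon\Omega_Z\to Q_Z$. The set $\Omega_Z$ consists of
smooth points of $X$, so it meets no other $H$-irreducible component. From now on
let $p\colon\Omega\to Q$ be the disjoint union of these maps. The complement of
$\Omega$ in $X$ is the locally finite union of the sets $Z\setminus\Omega_Z$, so
$\Omega$ is Zariski-open and dense. By Lemma~\ref{lem:Stein} the space $Q$ is Stein,
and Proposition~\ref{prop:quotient} gives (3). In particular, $Q$ is covered by open
sets $N$ with holomorphic sections $s\colon N\to\Omega$ of $p$.

\smallskip
\noindent\emph{Parts (1) and (2).} Let $A\subset\Omega$ be invariant and analytic, so
that $A=p^{-1}(p(A))$. Then $p(A)\cap N=s^{-1}(A)$ is analytic. The map
$p\colon A\to p(A)$ is open since $p$ is, and its fibres are orbits. An invariant
holomorphic function $f$ on an invariant open subset of $A$ induces a function on
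the image that is locally $f\circ s$, hence holomorphic. This proves (2), and (1) is
the case $A=\Omega$.

\smallskip
\noindent\emph{Part (5).} Let $f\in\MM_X(X)^H$. The set $P:=P_f\cap\Omega$ is
invariant, analytic and nowhere dense, so $p(P)$ is analytic and nowhere dense. On
$Q\setminus p(P)$ there is a unique function $\bar f$ with $f=\bar f\circ p$. On each
$N$ it equals $f\circ s$, and $s^{-1}(P)=p(P)\cap N$. By (M2) it is meromorphic on
$Q$.

\smallskip
\noindent\emph{Part (6).} Let $\mathscr A$ be the set of all $u\in\OO(Q)$ such that
$u\circ p$ extends meromorphically to $X$. These extensions are $H$-invariant, since
they are invariant on the dense set $\Omega$. By (M1), the set $\mathscr A$ contains
the characteristic function of each $Q_Z$, as well as the functions of
Proposition~\ref{prop:separation} extended by zero. So $\mathscr A$ separates the
points of $Q$, which proves (6).

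\smallskip
\noindent\emph{Part (4).} Let $x_0$ and $C$ be as in Definition~\ref{defi:weak}, with
$A=X\setminus\Omega$. For $u\in\mathscr A$ the function $u\circ p$ on
$C\setminus\{x_0\}$ is meromorphic at $x_0$ by (M2), so it has a limit
$\ell(u)\in\PP_1$ there. If $\xi\in Q$ is an accumulation point of a sequence
$(p(x_n))$ with $x_n\in C\setminus\{x_0\}$ and $x_n\to x_0$, then $u(\xi)=\ell(u)$ for
all $u\in\mathscr A$. As $\mathscr A$ separates points, there is at most one such
$\xi$. The Main Theorem is proved.\qed

\end{document}
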